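\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage{tikz-cd}

\swapnumbers

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{exm}[nul]{Example}

\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prp}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}

\numberwithin{equation}{nul}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\St}{St}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CAT}{\mathbf{Cat}_{\omega}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Gaunt}{\mathrm{Gaunt}}
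\newcommand{\op}{\mathit{op}}
\newcommand{\co}{\mathit{co}}
\newcommand{\eps}{\varepsilon}
\newcommand{\he}{\hat{\varepsilon}}
\newcommand{\hd}{\hat{\delta}}
\newcommand{\del}{\partial}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ZZ}{\mathbf{Z}}

\title{Dualizing fibrations in every dimension and every variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

A diagram of $\infty$-categories can be presented by a cartesian fibration or by a cocartesian one, and in practice one often holds the first while needing the second. Barwick, Glasman, and Nardin \cite[Th. 1.7]{BGN} gave a formula for the conversion: the morphisms of the dual fibration are certain spans in the original one. Haugseng, Hebestreit, Linskens, and Nuiten \cite{HHLN} extended the formula to fibrations in two variables and to adequate factorization systems, and Juran \cite{Juran} proved that it is the only nontrivial symmetry of the theory of such factorization systems. All of these results concern fibrations of $(\infty,1)$-categories.

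In higher dimensions the problem grows. A fibration of $(\infty,n)$-categories may have cartesian or cocartesian lifts in each dimension separately, so that one diagram is presented by fibrations of $2^n$ different \emph{variances}. (Appendix \ref{sect:recall} collects the definitions.) Straightening has been established for $n=2$ \cite{AS,AGH}, for finite $n$ by Nuiten \cite{Nuiten}, and for $n=\omega$ by Loubaton \cite{Loubaton} and Gepner--Heine \cite{GH2}. Thus all the duals exist, and several of them are tabulated in \cite[\S 1.3]{GH1}. To reach one, however, one must straighten and then unstraighten; even in Nuiten's combinatorial approach, each of these takes one step per dimension. We know of no description of the cells of the dual in terms of the original fibration, even for $n=2$.

This note gives such a description for every $n\leq\omega$, every pair of variances, and every base. A cell of the dual is a diagram in the original fibration, and the shape of the diagram is read off from one chain complex in which the two variances appear only as signs. We prove that the resulting fibration is classified by the same functor as the original. We then prove that the list of dualities is complete: \emph{every} equivalence between the theories of fibrations of two variances is one of these duals followed by an opposite, in an essentially unique way. Our tools are Steiner's chain complexes \cite{Steiner}, straightening (Th. \ref{thm:straighten}), and the description of free fibrations due to Gepner and Heine (Th. \ref{thm:free}).

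The construction is described informally in \S \ref{sect:overview}, where the two theorems are stated. The shapes are built in \S \ref{sect:twarr}. The dual is defined in \S \ref{sect:dualdfn}, and its cells are identified with spans of cones (Pr. \ref{prp:spans}). The main theorem, Th. \ref{thm:main}, is proved in \S \ref{sect:veevee}, and the classification of dualities, Th. \ref{thm:unique}, in \S \ref{sect:unique}.

%----------------------------------------------------------------------%

\section{Overview}\label{sect:overview}

\begin{nul} For $n\leq\omega$ we say \emph{$n$-category} for $(\infty,n)$-category, and we reserve \emph{$\infty$-category} for $(\infty,1)$-category. A \emph{sign sequence} is a sequence $\rho=(\rho_1,\rho_2,\dots)$ in $\{\pm1\}$; these are multiplied termwise. The \emph{opposite} $C^{\rho}$ of an $\omega$-category $C$ is obtained by reversing the $k$-cells whenever $\rho_k=-1$.

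A \emph{variance} is also a sign sequence $\eps$. An \textbf{\emph{$\eps$-fibration}} $p\colon X\to S$ has cocartesian lifts of $k$-cells if $\eps_k=+1$ and cartesian lifts of $k$-cells if $\eps_k=-1$ (Df. \ref{dfn:fib}). We call all these lifts \emph{$\eps$-cartesian}. Put
\[
\he_1=\eps_1\qquad\text{and}\qquad\he_k=-\eps_{k-1}\eps_k\quad(k\geq2).
\]
Then $p$ is classified by a functor $\St^{\eps}(p)\colon S^{\he}\to\CAT$ whose values are the fibers of $p$ (\ref{nul:straighten}). For $2$-categories, with $\op$ reversing $1$-cells and $\co$ reversing $2$-cells, this reads as follows.
\begin{center}
\smallskip
\begin{tabular}{cccc}
\toprule
$(\eps_1,\eps_2)$ & Lifts of $1$-cells & Lifts of $2$-cells & Source of $\St^{\eps}(p)$\\
\midrule
$(+,-)$ & cocartesian & cartesian & $S$\\
$(+,+)$ & cocartesian & cocartesian & $S^{\co}$\\
$(-,+)$ & cartesian & cocartesian & $S^{\op}$\\
$(-,-)$ & cartesian & cartesian & $S^{\co\,\op}$\\
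\bottomrule
\end{tabular}
\smallskip
\end{center}
Throughout, $\delta$ is a second variance, and
\[
\kappa=\he\hd.
\]
We want a $\delta$-fibration $p^{\vee}\colon X^{\vee}\to S^{\kappa}$ that is classified by $\St^{\eps}(p)$. The opposite $p^{\eps\delta}$ has variance $\delta$, but its fibers are the opposites $X_s^{\eps\delta}$, so it will not do.
\end{nul}

\begin{nul} The objects of $X^{\vee}$ will be the objects of $X$. For $m\geq1$, an $m$-cell will be a \emph{span of cones}: an $(m-1)$-cell in a fiber of $p$, together with two lax cones on it. The first cone is built from $\eps$-cartesian cells, and it is oriented according to $\eps$. The second, the \emph{vertical cone}, stays inside the fiber, and it is oriented according to $-\delta$.

Take, for example, a fibration of $2$-categories with $\eps=(-,+)$, and let $\delta=(+,-)$, so that $S^{\kappa}=S^{\op}$. As in \cite{BGN}, a $1$-cell from $x$ to $y$ is a span $x\xleftarrow{f}u\xrightarrow{g}y$ with $f$ cartesian and $g$ in a fiber. A $2$-cell from $(f,g)$ to $(f',g')$ consists of a $1$-cell $w$ of that fiber,
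\[
\begin{tikzcd}[row sep=small]
&u\arrow[dl,"f"']\arrow[dr,"g"]\arrow[dd,"w"]&\\
x&&y,\\
&u'\arrow[ul,"f'"]\arrow[ur,"g'"']&
\end{tikzcd}
\]
a cocartesian $2$-cell $f\Rightarrow f'w$, and a $2$-cell $g\Rightarrow g'w$ of the fiber.

To specify the composition laws and their coherences, we give the space of diagrams in $X^{\vee}$ of each shape $\theta$ in Joyal's category $\Theta$. We will write down a strict $\omega$-category $\Tw^{\eps,\delta}(\theta)$ over $\theta^{\kappa}$, some of whose cells are marked. Then $X^{\vee}(\theta)$ is the space of commutative squares
\begin{equation}\label{eq:square}
\begin{tikzcd}
\Tw^{\eps,\delta}(\theta)\arrow[r]\arrow[d]&X\arrow[d,"p"]\\
\theta^{\kappa}\arrow[r]&S
\end{tikzcd}
\end{equation}
in which marked cells go to $\eps$-cartesian cells.
\end{nul}

\begin{prp}\label{prp:overview} The presheaf $X^{\vee}$ is an $\omega$-category, and $p^{\vee}\colon X^{\vee}\to S^{\kappa}$ is a $\delta$-fibration. A cell of $X^{\vee}$ of positive dimension is $\delta$-cartesian if and only if the top cell of its vertical cone is invertible.
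\end{prp}

Write $\Fib^{\eps}(S)$ for the $\infty$-category of $\eps$-fibrations over $S$. Here is our main theorem; its case $n=1$ is \cite[Th. 1.7]{BGN}, read in complete Segal spaces.

\begin{thm}\label{thm:main} For any $\omega$-category $S$ and any variances $\eps$ and $\delta$, the formula \eqref{eq:square} defines an equivalence of $\infty$-categories $(-)^{\vee}$, and the triangle
\[
\begin{tikzcd}[column sep=small]
\Fib^{\eps}(S)\arrow[rr,"(-)^{\vee}"]\arrow[dr,"\St^{\eps}"']&&\Fib^{\delta}(S^{\kappa})\arrow[dl,"\St^{\delta}"]\\
&\Fun(S^{\he},\CAT)&
\end{tikzcd}
\]
commutes, naturally in $S$. The inverse is given by the same formula with $\eps$ and $\delta$ exchanged. If $X$ and $S$ are $n$-categories, then so is $X^{\vee}$.
\end{thm}

We write $p^{\vee\delta}$ for $p^{\vee}$ when the new variance must be named. Let $\Fib^{\eps}_n$ be the $\infty$-category of all $\eps$-fibrations between $n$-categories, with varying base. In the next statement, the equivalences are not assumed to respect bases or fibers.

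\begin{thm}\label{thm:unique} Suppose $1\leq n\leq\omega$. The space of equivalences $\Fib^{\eps}_n\to\Fib^{\delta}_n$ is discrete. Its points are the pairwise inequivalent functors
\[
\Phi_{\rho}\colon p\longmapsto\bigl(p^{\vee(\delta\rho)}\bigr)^{\rho},\qquad\rho\in\{\pm1\}^n.
\]
In particular, the dual is the only equivalence that restricts to the identity on fibrations over a point.
\end{thm}

\noindent(For finite $n$, extend $\rho$ by $+1$'s.) It follows that the homotopy in Th. \ref{thm:main} is unique up to a contractible choice.

%----------------------------------------------------------------------%

\section{Twisted arrow $\omega$-categories}\label{sect:twarr}

For $\infty$-categories, the arrow category is a free fibration \cite{GHN}, and its dual is the twisted arrow category \cite[App. A]{HMS}. Enhanced versions of the latter that record the $2$-cells of an $(\infty,2)$-category appear in \cite{AStw,HHLN}. We follow this lead. At the level of chain complexes, the twisting turns out to be a change of signs.

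\begin{nul}\label{nul:steiner} We recall Steiner's construction \cite{Steiner}. By a \emph{complex} we mean a nonnegatively graded chain complex $(L,\del)$ of abelian groups with an augmentation $e\colon L_0\to\ZZ$ and, in each degree, a submonoid of \emph{positive} chains. To Steiner's definition we add the condition that $a$ and $-a$ are both positive only if $a=0$. Morphisms preserve all the structure.

A \emph{table} in $L$ is a family of positive chains $x_k^-,x_k^+\in L_k$ ($k\geq0$), almost all zero, such that
\[
e(x_0^{\pm})=1\qquad\text{and}\qquad\del x_{k+1}^{\pm}=x_k^+-x_k^-.
\]
The tables form a strict $\omega$-category $\nu L$. Its $k$-cells are the tables that vanish above degree $k$; such a table has a \emph{top entry} $x_k=x_k^-=x_k^+$. The source (respectively, target) of a $k$-cell is the $(k-1)$-cell with top entry $x_{k-1}^-$ (resp., $x_{k-1}^+$) and the same lower entries. A cell and its identity have the same table. The composite of $x$ and $y$ along a common boundary cell $z$ is $x+y-z$.

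Whiskering by cells of lower dimension therefore does not change the top entry. Moreover $\nu L$ is gaunt, since the top entries of two inverse cells are positive and sum to zero.

Let $L^{\rho}$ be $L$ with the differential $\rho_k\del$ in degree $k$; then $\nu(L^{\rho})\cong(\nu L)^{\rho}$. Every $\theta\in\Theta$ is isomorphic to $\nu\lambda\theta$, where $\lambda\theta$ is the complex whose basis consists of the generating cells of $\theta$, and functors $\theta\to\nu L$ correspond to morphisms $\lambda\theta\to L$ \cite{Steiner,Steiner2}.
\end{nul}

\begin{dfn}\label{dfn:tw} For a complex $L$, define a complex $P$ by
\begin{align*}
P_0&=\{(s,t,h)\in L_0\oplus L_0\oplus L_1\mid\delta_1\del h=t-s\},\\
P_k&=L_k\oplus L_k\oplus L_{k+1}\qquad(k\geq1),
\end{align*}
with differential given in degree $k$ by
\begin{equation}\label{eq:d}
d(s,t,h)=\bigl(\del s,\ \kappa_k\del t,\ \eps_kt-\delta_ks+\hd_{k+1}\del h\bigr).
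\end{equation}
The augmentation is $e(s)=e(t)$, and a triple is positive if its three coordinates are. The \textbf{\emph{twisted arrow $\omega$-category}} of $L$ is
\[
\Tw^{\eps,\delta}(L)=\nu P.
\]
A $k$-cell with $k\geq1$ is \emph{marked} if its top entry has the form $(0,t,0)$. The first two coordinates define functors
\[
s\colon\Tw^{\eps,\delta}(L)\to\nu L\qquad\text{and}\qquad t\colon\Tw^{\eps,\delta}(L)\to(\nu L)^{\kappa},
\]
and we always regard $\Tw^{\eps,\delta}(L)$ as lying over $(\nu L)^{\kappa}$ by means of $t$. All of this is functorial in $L$. For $\theta\in\Theta$, put $\Tw^{\eps,\delta}(\theta)=\Tw^{\eps,\delta}(\lambda\theta)$.
\end{dfn}

\begin{nul} The map $d$ carries $P_1$ into $P_0$ because $\delta_1\del(\eps_1t-\delta_1s)=\kappa_1\del t-\del s$. In degree $k\geq2$, the last coordinate of $d^2(s,t,h)$ is
\[
(\eps_{k-1}\kappa_k+\hd_k\eps_k)\del t-(\delta_{k-1}+\hd_k\delta_k)\del s,
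\]
and both coefficients vanish. So $P$ is a complex. Multiplying \eqref{eq:d} by $\rho_k$ gives a natural isomorphism
\begin{equation}\label{eq:twop}
\Tw^{\eps,\delta}(L)^{\rho}\cong\Tw^{\eps\rho,\delta\rho}(L^{\rho}),
\end{equation}
which respects $s$, $t$, and the marked cells.
\end{nul}

\begin{exm}\label{exm:one} Let $\theta=[m]$, $\eps_1=-1$, and $\delta_1=+1$. An object of $\Tw^{\eps,\delta}([m])$ is a pair $i\leq j$, with $h$ the path from $i$ to $j$. There is a unique arrow $ij\to i'j'$ if $i\leq i'\leq j'\leq j$, and there are no others. This arrow is marked exactly when $i=i'$. We recover the poset $\widetilde{\mathcal{O}}(\Delta^m)^{\op}$ of \cite{BGN}.
\end{exm}

For an object $i$ of $\nu L$, write
\[
R_i=s^{-1}(i)\qquad\text{and}\qquad W_i=t^{-1}(i).
\]

\begin{prp}\label{prp:twfib} The functor $t$ and its restriction to each $R_i$ are $\eps$-fibrations. In both cases the $\eps$-cartesian cells are the marked cells.
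\begin{proof} Write $T=\Tw^{\eps,\delta}(L)$ and $B=\nu(L^{\kappa})$. Fix $k\geq1$, and suppose first that $\eps_k=+1$. Let $x$ be a $(k-1)$-cell of $T$, and let $b$ be a $k$-cell of $B$ with source $t(x)$. Define $f$ to agree with $x$ below degree $k-1$, and put
\[
f_k=(0,b_k,0),\qquad f_{k-1}^-=x_{k-1},\qquad f_{k-1}^+=x_{k-1}+(0,\kappa_k\del b_k,b_k).
\]
Then $df_k=f_{k-1}^+-f_{k-1}^-$. The middle coordinate of $f_{k-1}^+$ is $b_{k-1}^+$, so $f_{k-1}^+$ is positive. Thus $f$ is a marked lift of $b$ with source $x$, and it is the only one.

Let $y$ be the target of $f$, and let $z$ be a $(k-1)$-cell parallel to $y$. We must show that
\[
T(y,z)\longrightarrow T(x,z)\times_{B(tx,tz)}B(ty,tz)
\]
is an isomorphism. A cell of $T(y,z)$ is a family of positive chains $g_m^{\pm}\in P_m$ ($m\geq k$), almost all zero, with $dg_k^{\pm}=z_{k-1}-y_{k-1}$ and $dg_{m+1}^{\pm}=g_m^+-g_m^-$. Composition with $f$ adds $f_k$ to $g_k^{\pm}$ and leaves the higher entries alone. A cell $(g',c)$ of the fiber product therefore has at most one preimage, obtained from $g'$ by subtracting $(0,b_k,0)$ in degree $k$. The middle coordinates of the new entries are $c_k^{\pm}$, and their other coordinates are those of $g'$. They are therefore positive, and the preimage exists. Hence $f$ is cocartesian.

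If $\eps_k=-1$, then $d(0,b_k,0)=(0,\kappa_k\del b_k,-b_k)$. We prescribe the target $y$ and put $f_{k-1}^-=y_{k-1}+(0,-\kappa_k\del b_k,b_k)$. The same argument, with composition on the other side, shows that $f$ is cartesian.

Lifts that are $\eps$-cartesian are unique up to invertible cells, and $T$ is gaunt. So every $\eps$-cartesian cell is marked. Marked cells are stable under whiskering, which preserves top entries. Finally, none of the operations above changes a first coordinate, so everything applies to $R_i$.
\end{proof}
\end{prp}

If $\eps=\delta$, then $a\mapsto(a,a,0)$ is a morphism $L\to P$, and it defines a section $\Delta$ of $t$.

\begin{prp}\label{prp:free} For any complex $L$ and any $\delta$-fibration $q\colon Y\to S$, restriction along $\Delta$ is an equivalence
\[
\Map_{\Fib^{\delta}}\bigl(\Tw^{\delta,\delta}(L),q\bigr)\xrightarrow{\ \sim\ }\Map(\nu L,Y).
\]
\begin{proof} By \eqref{eq:twop} we may assume that $\delta_k=(-1)^{k+1}$, so that $\hd$ and $\kappa$ are trivial. A morphism of complexes $M\to P$ then consists of two morphisms $s,t\colon M\to L$ and positive homomorphisms $h\colon M_k\to L_{k+1}$ such that
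\[
\del h(a)=h(\del a)+(-1)^k(ta-sa)\qquad(a\in M_k),
\]
where $h(\del a)=0$ if $k=0$. This is the same as a morphism $M\otimes\lambda D_1\to L$. Taking $M=\lambda\theta$ identifies $\Tw^{\delta,\delta}(L)$ with the arrow $\omega$-category $\Ar(\nu L)$ of \ref{nul:arrow}. Under this identification, $t$ is the target functor and $\Delta$ is the inclusion of the identity arrows.

Both sides of the map in the statement lie over $\Map(\nu L,S)$. On the fibers over $\sigma$, it is the equivalence of Th. \ref{thm:free} for the fibration $\sigma^*q$.
\end{proof}
\end{prp}

%----------------------------------------------------------------------%

\section{The definition of the dual}\label{sect:dualdfn}

\begin{dfn}\label{dfn:dual} Suppose $p\colon X\to S$ is an $\eps$-fibration. Its \textbf{\emph{dual of variance $\delta$}} is the map $p^{\vee}$ of presheaves on $\Theta$ given by
\[
X^{\vee}(\theta)=\Map_{\Fib^{\eps}}\bigl(\Tw^{\eps,\delta}(\theta),p\bigr)\longrightarrow\Map(\theta^{\kappa},S)=S^{\kappa}(\theta).
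\]
By Pr. \ref{prp:twfib}, $X^{\vee}(\theta)$ is the space of squares \eqref{eq:square}.
\end{dfn}

\begin{nul} By Ex. \ref{exm:one}, the space $X^{\vee}([m])$ attached to a cartesian fibration of $\infty$-categories is the space of the diagrams listed in \cite[3.8]{BGN}. By \eqref{eq:twop}, duals commute with opposites:
\[
(p^{\vee\delta})^{\rho}\simeq(p^{\rho})^{\vee(\delta\rho)}.
\]
\end{nul}

We now unwind the definition for suspensions, and in particular for the globes $D_m=\Sigma D_{m-1}$.

\begin{cnstr}\label{cnstr:cone} Let $H\in\Theta$, let $M=\lambda H$, and let $\gamma$ be a sign sequence. Enlarge $M$ by a generator $o$ in degree $0$, with $e(o)=1$, and by a generator $ca$ in degree $k+1$ for each generator $a\in M_k$. Put
\[
\del(ca)=\begin{cases}\gamma_1(a-o)&\text{if }k=0,\\
\gamma_{k+1}a+\hat\gamma_{k+1}c(\del a)&\text{if }k\geq1.\end{cases}
\]
Applying $\nu$ gives the \textbf{\emph{$\gamma$-cone}} $C^{\gamma}(H)$, which contains $H$ and has apex $o$. In terms of the join of Ara and Maltsiniotis \cite{AM}, it is $(D_0\star H^{\gamma})^{\gamma}$.

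A cone on $D_0$ is an arrow. For $m\geq2$, a cone on $D_{m-1}$ has three objects, and its nonempty hom-categories between distinct objects are a point, a globe $D_{m-2}$, and a cone on $D_{m-2}$. By induction, a cone on $D_{m-1}$ has exactly one nonidentity $m$-cell. This is its \emph{top cell}.
\end{cnstr}

\begin{prp}\label{prp:spans} Let $\theta=\Sigma K$ with $K\in\Theta$. Write $\theta^{\hd}=\Sigma H$, and let $i$ and $j$ be the source and target objects of $\Sigma H$.
\begin{enumerate}[\upshape(1)]
\item Inside $\Tw^{\eps,\delta}(\theta)$ we have $R_i\cong C^{\eps}(H)$ and $W_j\cong C^{-\delta}(H)$, and these meet in $H$. A cell of $C^{\eps}(H)$ is marked if and only if its top entry is a sum of generators $ca$.
\item The fiber of $X^{\vee}(\theta)$ over $\sigma\colon\theta^{\kappa}\to S$ is
\[
\Map_{\Fib^{\eps}(\theta^{\kappa})}\bigl(C^{\eps}(H),\sigma^*X\bigr)\underset{\Map(H,X_{\sigma(j)})}{\times}\Map\bigl(C^{-\delta}(H),X_{\sigma(j)}\bigr).
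\]
\end{enumerate}
\begin{proof} Put $L=\lambda\theta$. Then $M=\lambda H$ has $M_k=L_{k+1}$, with differential $\hd_{k+1}\del$. Send a generator $a\in M_k$ to $(i,j,a)\in P_0$ if $k=0$ and to $(0,0,a)\in P_k$ otherwise. This identifies $H$ with $R_i\cap W_j$.

The cells of $R_i$ are the tables in the subcomplex spanned by these elements, by $o=(i,i,0)$, and by the elements $ca=(0,a,0)$. Those of $W_j$ are obtained in the same way from $o=(j,j,0)$ and $ca=(a,0,0)$. In both cases the positive chains are the sums of these generators. For $k\geq1$, \eqref{eq:d} gives
\[
d(0,a,0)=(0,\he_{k+1}\hd_{k+1}\del a,\eps_{k+1}a)\quad\text{and}\quad d(a,0,0)=(\del a,0,-\delta_{k+1}a).
\]
For $k=0$ we have $\del a=\delta_1(j-i)$ in $L$, so that
\[
d(0,a,0)=\eps_1\bigl((i,j,a)-(i,i,0)\bigr)\quad\text{and}\quad d(a,0,0)=-\delta_1\bigl((i,j,a)-(j,j,0)\bigr).
\]
These are the formulas of Constr. \ref{cnstr:cone} for $\gamma=\eps$ and $\gamma=-\delta$, which proves (1).

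The nonidentity $1$-cells of $\theta^{\kappa}$ end at $j$ if $\eps_1=+1$ and begin at $j$ if $\eps_1=-1$. So any $\omega$-category placed over $j$ is an $\eps$-fibration over $\theta^{\kappa}$, whose $\eps$-cartesian cells are its invertible cells. We obtain a square
\[
\begin{tikzcd}
H\arrow[r]\arrow[d]&W_j\arrow[d]\\
R_i\arrow[r]&\Tw^{\eps,\delta}(\theta)
\end{tikzcd}
\]
in $\Fib^{\eps}(\theta^{\kappa})$. Over $j$ its vertical maps are isomorphisms. Over $i$ the upper terms are empty and the lower terms are points. By straightening, a square of fibrations that is a pushout on every fiber is a pushout. Mapping into $\sigma^*X$ gives (2).
\end{proof}
\end{prp}

\noindent The \emph{vertical cone} of a cell of $X^{\vee}$ is its second component in (2).

%----------------------------------------------------------------------%

\section{The double dual}\label{sect:veevee}

In \cite{BGN} the double dual is computed first, and the comparison with straightening is deduced from it. Here the order is reversed. Everything rests on the following statement, which says that, as $\eps$ varies, the twisted arrow $\omega$-categories are one another's duals.

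\begin{prp}\label{prp:key} Let $L$ be a complex, and put $A=(\nu L)^{\hd}$. There is an equivalence
\[
\St^{\eps}\Tw^{\eps,\delta}(L)\simeq\St^{\delta}\Tw^{\delta,\delta}(L)
\]
of functors $A\to\CAT$, natural in $L$.
\end{prp}

\noindent The proof closes this section. First we draw the consequences.

\begin{proof}[Proof of Th. \ref{thm:main}] By \ref{nul:straighten}, the functor
\[
E=(\St^{\delta})^{-1}\circ\St^{\eps}\colon\Fib^{\eps}\longrightarrow\Fib^{\delta}
\]
is an equivalence that covers $S\mapsto S^{\kappa}$ and preserves fibers. Pr. \ref{prp:key} says that $E$ carries $\Tw^{\eps,\delta}(L)$ to $\Tw^{\delta,\delta}(L)$, over $\nu L$ and naturally in $L$. Write $Ep\colon Y\to S^{\kappa}$. Using Pr. \ref{prp:free}, we obtain equivalences
\begin{equation}\label{eq:main}
\Map_{\Fib^{\eps}}\bigl(\Tw^{\eps,\delta}(L),p\bigr)\simeq\Map_{\Fib^{\delta}}\bigl(\Tw^{\delta,\delta}(L),Ep\bigr)\simeq\Map(\nu L,Y)
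\end{equation}
over $\Map(\nu L,S^{\kappa})$, natural in $L$ and in $p\in\Fib^{\eps}$. Taking $L=\lambda\theta$, we find that $p^{\vee}\simeq Ep$ as maps of presheaves on $\Theta$, naturally in $p$.

Thus $X^{\vee}$ is an $\omega$-category, $p^{\vee}$ is a $\delta$-fibration, and $(-)^{\vee}\simeq E$. Exchanging $\eps$ and $\delta$ replaces $E$ by its inverse. The last assertion follows from Lm. \ref{lem:dimension}, since $p$ and $p^{\vee}$ have the same fibers.
\end{proof}

\begin{cor}\label{cor:main} Suppose $p\colon X\to S$ is an $\eps$-fibration.
\begin{enumerate}[\upshape(1)]
\item For any variances $\delta$ and $\gamma$, there are natural equivalences $(p^{\vee\delta})^{\vee\gamma}\simeq p^{\vee\gamma}$ and $p^{\vee\eps}\simeq p$.
\item For every complex $L$, functors $\nu L\to X^{\vee}$ correspond naturally to morphisms of $\eps$-fibrations from $\Tw^{\eps,\delta}(L)$ to $p$.
\item For every $\omega$-category $C$, we have $(C\times X)^{\vee}\simeq C\times X^{\vee}$ over $S^{\kappa}$.
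\item For every $\omega$-category $C$, functors $X\to C$ that invert the $\eps$-cartesian cells correspond to functors $X^{\vee}\to C$ that invert the $\delta$-cartesian cells, compatibly with restriction to the fibers.
\end{enumerate}
\begin{proof} Assertion (1) follows from $(-)^{\vee}\simeq E$, and (2) is \eqref{eq:main}. The equivalence $E$ fixes the fibration $C\to D_0$. So it respects products with this object, which gives (3), and morphisms into it, which gives (4).
\end{proof}
\end{cor}

\begin{nul} If $L$ is the normalized chain complex of a simplex, then $\nu L$ is an oriental, and (2) lists the simplices of the Street nerve of $X^{\vee}$. Cubes can be treated in the same way. By (3), the dual also induces equivalences on the $\omega$-categories of morphisms between fibrations, which represent $C\mapsto\Map_{\Fib^{\eps}(S)}(C\times X,X')$. By (4), a functor $X\to S\times C$ that is a morphism of fibrations over $S$ can be dualized in the variable $S$ alone, as is done for $\infty$-categories in \cite{HHLN}.
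\end{nul}

\begin{proof}[Proof of Pr. \ref{prp:overview}] Only the description of the $\delta$-cartesian cells remains. By \eqref{eq:main}, an $m$-cell of $X^{\vee}$ has the form $G(v_m)$, where $G\colon\Tw^{\delta,\delta}(D_m)\to X^{\vee}$ is a morphism of $\delta$-fibrations and $v_m$ is the image under $\Delta$ of the top cell $a$ of $D_m$. Since $E$ preserves fibers, the vertical cone is the restriction of $G$ to $W_j$, in the notation of Pr. \ref{prp:spans}.

We define $m$-cells $v_{m-1},\dots,v_0$ so that $v_r$ lies over an iterated identity of an $r$-cell $b_r$. Given $v_r$ with $r\geq1$, let $f_r$ be the marked lift of $b_r$ at the $(r-1)$-source of $v_r$ if $\delta_r=+1$, and at its $(r-1)$-target otherwise. The universal property of $f_r$ expresses $v_r$ as the composite of $f_r$ with a unique $m$-cell $v_{r-1}$ that lies over an $(r-1)$-cell. The first coordinate of the top entry is $a$ at every stage. So $v_0$ is a nonidentity $m$-cell of a fiber, and it must be the top cell of $W_j$.

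Each $G(f_r)$ is $\delta$-cartesian. Hence $G(v_m)$ is $\delta$-cartesian if and only if $G(v_{m-1})$ is invertible. For $r<m$, composition with $G(f_r)$ is an equivalence between fibers of iterated hom-categories, and it takes $G(v_{r-1})$ to $G(v_r)$. Therefore $G(v_{m-1})$ is invertible if and only if $G(v_0)$ is.
\end{proof}

We turn to Pr. \ref{prp:key}. The straightening of a fibration is not given to us by a formula, so we will compute it with the Yoneda lemma. This takes two lemmas.

\begin{lem}\label{lem:globes} Let $0\leq m\leq\omega$, and let $K$ range over a full subcategory of gaunt $m$-categories that contains the globes of dimension at most $m$. If $c_K\colon K^{\tau}\to K$ is natural in $K$, then $\tau_k=1$ for all $k\leq m$, and $c$ is the identity.
\begin{proof} Naturality for the maps $D_0\to K$ shows that $c$ fixes objects. Let $k\leq m$, and suppose that $\tau_j=1$ for $j<k$ and that $c$ fixes all cells of dimension less than $k$. Then $c$ takes the top cell of $D_k^{\tau}$ to a $k$-cell of $D_k$ with the same source and target. If $\tau_k=-1$, there is no such cell. So $\tau_k=1$, and $c$ fixes the top cell. By naturality, it fixes every $k$-cell of every $K$.
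\end{proof}
\end{lem}

A cell in the fiber of $R_i$ over $j$ is a table with entries $(i,j,h_0^{\pm})$ and $(0,0,h_k^{\pm})$, subject to
\[
\hd_1\del h_0^{\pm}=j-i\qquad\text{and}\qquad\hd_{k+1}\del h_k^{\pm}=h_{k-1}^+-h_{k-1}^-.
\]
This identifies the fiber with the hom-category $A(i,j)$ of $A=\nu(L^{\hd})$, naturally in $(L,i,j)$.

\begin{lem}\label{lem:rep} These identifications form an equivalence $A(i,-)\simeq\St^{\eps}(R_i)$.
\begin{proof} By the Yoneda lemma, the object $(i,i,0)$ determines a natural transformation $A(i,-)\to\St^{\eps}(R_i)$. Its component at $j$ is an endomorphism $\phi_{L,i,j}$ of the gaunt $\omega$-category $A(i,j)$. We must show that this is the identity.

A morphism $f\colon L\to L'$ induces a morphism of $\eps$-fibrations $R_i\to R'_{fi}$. The two resulting transformations from $A(i,-)$ to $f^*\St^{\eps}(R'_{fi})$, one through $\St^{\eps}(R_i)$ and one through $f^*A'(fi,-)$, agree on $\id_i$. So they agree, and $\phi$ is natural in $(L,i,j)$.

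Taking $A=\Sigma D_k$ and $(i,j)=(0,1)$ gives a natural endomorphism of the globes, which is the identity by Lm. \ref{lem:globes}. In general, a $k$-cell of $A(i,j)$ is classified by a functor $\Sigma D_k\to A$, that is, by a morphism $(\lambda\Sigma D_k)^{\hd}\to L$. By naturality, $\phi_{L,i,j}$ fixes this cell.
\end{proof}
\end{lem}

\begin{proof}[Proof of Pr. \ref{prp:key}] Put $F^{\eps}=\St^{\eps}\Tw^{\eps,\delta}(L)$. Its value at $i$ is $W_i$. The cells of $W_i$ are the tables whose middle coordinate is $i$ in degree $0$ and zero above. The variance $\eps$ enters \eqref{eq:d} only through the terms that involve $t$, so $W_i$ does not depend on $\eps$.

Since $A$ and all the $W_i$ are gaunt, $F^{\eps}$ is a strict functor (\ref{nul:diag}). It is thus determined by its action maps
\[
A(i,j)\times W_i\longrightarrow W_j,
\]
and we must show that these do not depend on $\eps$ either.

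Let $1_i$ be the table of the object $(i,i,0)$. Define
\[
\mu\colon R_i\times W_i\longrightarrow\Tw^{\eps,\delta}(L),\qquad\mu(r,w)=r+w-1_i.
\]
Each entry of $\mu(r,w)$ has the first coordinate of $w$, the second coordinate of $r$, and the sum of their third coordinates. So $\mu(r,w)$ is a table. The formulas of \ref{nul:steiner} for boundaries and composites show that $\mu$ is a strict functor, and it lies over $(\nu L)^{\kappa}$. The $\eps$-cartesian cells of $R_i\times W_i$ are the pairs consisting of a marked cell and an identity, and $\mu$ takes these to marked cells. Hence $\mu$ is a morphism of $\eps$-fibrations.

Straightening preserves products. By naturality in the base, it takes constant fibrations to constant functors. By Lm. \ref{lem:rep}, then, $\mu$ straightens to a natural transformation
\[
A(i,-)\times W_i\longrightarrow F^{\eps}
\]
whose components are the restrictions of $\mu$ to the fibers. We have $\mu(1_i,w)=w$. Naturality now shows that a cell $r$ of $A(i,j)$ acts on a cell $w$ of $W_i$ by
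\[
r\cdot w=r\cdot\mu(1_i,w)=\mu(r,w)=r+w-1_i.
\]
This formula does not involve $\eps$. So the identity maps of the $W_i$ form an isomorphism $F^{\eps}\cong F^{\delta}$.

Finally, strict diagrams form an ordinary category, in which a morphism is determined by its map of bases and its components. For a morphism $f\colon L\to L'$, the components $W_i\to W'_{fi}$ apply $f$ to each coordinate, whatever $\eps$ may be. Our isomorphism is therefore natural in $L$.
\end{proof}

%----------------------------------------------------------------------%

\section{The unicity of the dual}\label{sect:unique}

In this section we prove Th. \ref{thm:unique}. The method of reducing to gaunt objects comes from the unicity theorems of To\"en \cite{Toen} and of Barwick and Schommer-Pries \cite{BSP}. The closest earlier statements about fibrations are \cite[Th. E]{HHLN} and \cite[Th. C]{Juran} for $\infty$-categories, and the uniqueness of straightening in finite dimensions \cite[Th. C]{Nuiten}.

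\begin{ntn}\label{ntn:unique} Fix $1\leq n\leq\omega$. Put $\FF=\Fib^{\eps}_n$, and let $\GG\subset\FF$ be the full subcategory of fibrations between gaunt $n$-categories. For $\theta\in\Theta_n$, the morphism of fibrations
\[
(\varnothing\to\theta)\longrightarrow(\Tw^{\eps,\eps}(\theta)\to\theta)
\]
lies in $\GG$. These morphisms define a functor $Q\colon\Theta_n\times[1]\to\GG$. By Pr. \ref{prp:free}, mapping them into $p\colon X\to S$ returns the map $X(\theta)\to S(\theta)$.

It follows that $\GG$ consists exactly of the $0$-truncated objects of $\FF$. It also follows that the source and target of a subterminal object are each empty or a point. Thus
\[
U=(\varnothing\to D_0)
\]
is the only subterminal object that is neither initial nor terminal. Since $p\times U=(\varnothing\to S)$, the base of a fibration can be recovered from the $\infty$-category $\FF$ alone.

By \ref{nul:diag} and Lm. \ref{lem:dimension}, straightening identifies $\GG$ with the ordinary category of strict diagrams $(A,F)$ in which $A$ and the values of $F$ are gaunt $n$-categories.
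\end{ntn}

We need three lemmas, which we prove after the theorem.

\begin{lem}\label{lem:gaunt} Every autoequivalence of $\Gaunt_n$ is isomorphic to $(-)^{\rho}$ for a unique $\rho\in\{\pm1\}^n$.
\end{lem}

\begin{lem}\label{lem:strict} An autoequivalence of $\GG$ whose restriction to the fibrations over a point is isomorphic to the identity is itself isomorphic to the identity. The group $\Aut(\id_{\GG})$ is trivial.
\end{lem}

\begin{lem}\label{lem:reduce} An autoequivalence of $\FF$ whose restriction to $\GG$ is isomorphic to the identity is itself equivalent to the identity. The space $\Aut(\id_{\FF})$ is a retract of $\Aut(\id_{\GG})$.
\end{lem}

\begin{proof}[Proof of Th. \ref{thm:unique}] By Th. \ref{thm:main}, each $\Phi_{\rho}$ is an equivalence, and it restricts to $(-)^{\rho}$ on fibrations over a point. By Lm. \ref{lem:globes}, the $\Phi_{\rho}$ are pairwise inequivalent.

Let $\Phi\colon\Fib^{\eps}_n\to\Fib^{\delta}_n$ be any equivalence. It preserves $0$-truncated objects, products, and $U$. The gaunt fibrations over a point are the $0$-truncated objects $p$ with $p\times U\simeq U$. So $\Phi$ restricts to an autoequivalence of $\Gaunt_n$, which is some $(-)^{\rho}$ by Lm. \ref{lem:gaunt}. By Lm. \ref{lem:strict} and Lm. \ref{lem:reduce}, $\Phi_{\rho}^{-1}\Phi$ is equivalent to the identity. The same two lemmas show that $\Aut(\id_{\FF})$ is contractible, so every component of the space of equivalences is contractible.
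\end{proof}

\begin{cor} The space of equivalences $\Fib^{\eps}(S)\simeq\Fib^{\delta}(S^{\kappa})$ that are natural in the $\omega$-category $S$ is contractible. If bases and fibers are restricted to $n$-categories with $1\leq n<\omega$, the corresponding space has exactly two points, which differ by reversing the $n$-cells of the fibers.
\begin{proof} Write $b$ for the base functors. A natural equivalence is an equivalence $\Phi$ of total $\infty$-categories together with an identification $b\Phi\simeq(-)^{\kappa}b$. The functor $\Phi_{\rho}$ covers $(-)^{\kappa\tau}$, where $\tau=(1,\rho_1,\rho_2,\dots)$. Now $b$ has the fully faithful left adjoint $S\mapsto(\varnothing\to S)$, so it is a localization. The identifications for $\Phi_{\rho}$ are therefore the equivalences $(-)^{\tau}\simeq\id$ on $\Cat_n$. By the density of $\Theta_n$ and Lm. \ref{lem:globes}, they form a contractible space if $\rho_k=1$ for all $k<n$, and there are none otherwise.
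\end{proof}
\end{cor}

\begin{proof}[Proof of Lm. \ref{lem:gaunt}] For finite $n$, this is proved in \cite[\S 4]{BSP}. Let $\Phi$ be an autoequivalence of $\Gaunt_{\omega}$. Maps out of the globes detect isomorphisms, so maps out of the objects $\Phi D_m$ do too. Hence some map $\Phi D_m\to D_k$ fails to factor through the proper subobject $\del D_k$. This map hits the top cell, so it has a section. Thus $\Phi^{-1}D_k$ is a retract of $D_m$.

The retracts of $D_m$ are, up to isomorphism, $D_0,\dots,D_m$. So $\Phi^{-1}D_k$ is a globe with $k+1$ isomorphism classes of retracts; that is, it is $D_k$. Consequently $\Phi$ restricts to an autoequivalence of each $\Gaunt_k$, which is the closure of $D_0,\dots,D_k$ under colimits. Each restriction is isomorphic to an opposite. By Lm. \ref{lem:globes}, the signs and the isomorphisms are unique, and so they are compatible as $k$ varies. Hence $\Phi\cong(-)^{\rho}$ on $\Theta$, and by density everywhere.
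\end{proof}

\begin{proof}[Proof of Lm. \ref{lem:strict}] Let $\Phi$ be such an autoequivalence. It preserves the objects that admit a map to $U$. These are the diagrams $(A,\varnothing)$, and by Lm. \ref{lem:gaunt}, $\Phi$ acts on them as some $(-)^{\tau}$. Since $\Phi$ commutes with $-\times U$, it covers $(-)^{\tau}$ on bases. It therefore preserves the morphisms that are cartesian for the base functor, and in particular the morphisms $(D_0,F(a))\to(A,F)$. After replacing $\Phi$ by an isomorphic functor, we may thus assume that
\[
\Phi(A,F)=(A^{\tau},F')\qquad\text{with}\qquad F'(a)=F(a),
\]
and that $\Phi$ does not change the components of morphisms. We must show that $\tau$ is trivial and that $F'$ and $F$ have the same action maps.

Apply $\Phi$ to the diagram $\varnothing\to D_0$ on $D_1$. There is no functor $D_0\to\varnothing$, so $\tau_1=1$.

Next, let $K$ be a gaunt $(n-1)$-category, where $\omega-1=\omega$, and let $C$ be a gaunt $n$-category. Let $F_{K,C}$ be the diagram on $\Sigma K$ with values $C$ and $K\times C$ whose action map is the identity. The action map of $F'_{K,D_0}$ is a functor $K^{(\tau_2,\tau_3,\dots)}\to K$, natural in $K$. By Lm. \ref{lem:globes}, $\tau$ is trivial and $F'_{K,D_0}=F_{K,D_0}$. The two projections from $K\times C$ define morphisms
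\[
(\Sigma K,F_{K,D_0})\longleftarrow(\Sigma K,F_{K,C})\longrightarrow(D_0,C).
\]
Applying $\Phi$, we see that the action map $K\times C\to K\times C$ of $F'_{K,C}$ commutes with both projections. Hence $F'_{K,C}=F_{K,C}$.

Now let $(A,F)$ be arbitrary, and let $a$ and $a'$ be objects of $A$. Take $K=A(a,a')$ and $C=F(a)$. There is a morphism $(\Sigma K,F_{K,C})\to(A,F)$ whose components are the identity of $C$ and the action map $K\times C\to F(a')$. Its image under $\Phi$ is a morphism $(\Sigma K,F_{K,C})\to(A,F')$ with the same components. This says that the action maps of $F$ and $F'$ agree.

Finally, by Lm. \ref{lem:globes}, an automorphism of $\id_{\GG}$ is trivial on all objects $(A,\varnothing)$ and $(D_0,C)$. Naturality for $(A,\varnothing)\to(A,F)$ and for $(D_0,F(a))\to(A,F)$ shows that it is trivial on $(A,F)$.
\end{proof}

\begin{proof}[Proof of Lm. \ref{lem:reduce}] Let $\mathcal{P}$ be the $\infty$-category of presheaves on $\Theta_n\times[1]$, and let $N\colon\FF\to\mathcal{P}$ be the functor $p\mapsto\Map(Q(-),p)$. By \ref{ntn:unique}, $N$ sends a fibration to its underlying map of presheaves on $\Theta_n$. So it is the inclusion of a replete subcategory, and hence a monomorphism of $\infty$-categories. Therefore $\Phi\mapsto N\Phi^{-1}$ is a monomorphism of spaces $\Aut(\FF)\to\Map(\FF,\mathcal{P})$.

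Since $N\Phi^{-1}(p)\simeq\Map(\Phi Q(-),p)$, this monomorphism factors as
\[
\Aut(\FF)\longrightarrow\Aut(\GG)\xrightarrow{\ \Phi\mapsto\Phi Q\ }\Map(\Theta_n\times[1],\FF)\longrightarrow\Map(\FF,\mathcal{P}).
\]
The last map is a monomorphism by the Yoneda lemma. So the composite of the first two is a monomorphism as well. Passing to components gives the first assertion, and passing to loop spaces gives the second.
\end{proof}

%----------------------------------------------------------------------%

\appendix

\section{Fibrations of higher categories}\label{sect:recall}

\begin{nul} The \emph{suspension} $\Sigma K$ has two objects $0$ and $1$, with hom-category $K$ from $0$ to $1$ and no other nonidentity cells. The category $\Theta$ consists of the strict $\omega$-categories generated from the point $D_0$ by suspension and by gluing end to end. It is closed under opposites.

An \emph{$\omega$-category} is a presheaf of spaces on $\Theta$ that satisfies the Segal and completeness conditions \cite{Rezk,Loubaton}. It is an \emph{$n$-category} if its cells above dimension $n$ are invertible. The $n$-categories form an $\infty$-category $\Cat_n$, in which $\Theta_n=\Theta\cap\Cat_n$ is dense. The $0$-truncated objects of $\Cat_n$ form the ordinary category $\Gaunt_n$ of \emph{gaunt} $n$-categories: the strict ones whose only invertible cells are identities \cite{BSP}.
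\end{nul}

\begin{nul}\label{nul:diag} The $\infty$-category $\Cat_{\omega}$ is cartesian closed, and its self-enrichment is a large $\omega$-category $\CAT$. We write $\Fun(A,\CAT)$ for the $\infty$-category of functors and natural transformations. As in any enriched setting \cite{Hinich}, limits and colimits in it are computed pointwise, and transformations $A(i,-)\to F$ correspond to objects of $F(i)$.

Let $\Diag\to\Cat_{\omega}$ be the cartesian fibration classified by $A\mapsto\Fun(A,\CAT)$. Its objects are \emph{diagrams} $(A,F)$. A morphism $(A,F)\to(A',F')$ is a functor $f\colon A\to A'$ with a transformation $F\to f^*F'$.

We call a diagram \emph{strict} if $A$ and all the values of $F$ are gaunt. Such a diagram is $0$-truncated in $\Diag$, because $A$ and every pullback of $F$ are $0$-truncated. The full subcategory $\Gaunt_{\omega}\subset\Cat_{\omega}$ is an ordinary category and is closed under products and internal homs. Enrichment in it is therefore ordinary enrichment \cite{GepnerHaugseng}. So a strict diagram is just a family of values $F(i)$ with strictly associative and unital \emph{action maps} $A(i,j)\times F(i)\to F(j)$, and a morphism of strict diagrams is a functor of bases with components that commute with the actions.
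\end{nul}

\begin{dfn}\label{dfn:fib} Let $p\colon X\to S$ be a functor of $\omega$-categories. A $1$-cell $f\colon x\to y$ is \emph{cocartesian} if
\[
X(y,z)\longrightarrow X(x,z)\times_{S(px,pz)}S(py,pz)
\]
is an equivalence for every object $z$. \emph{Cartesian} $1$-cells are defined by composing on the other side. For $k\geq2$, a $k$-cell is a $1$-cell of an iterated hom-category $X(a,b)$, where $a$ and $b$ are parallel $(k-2)$-cells. We call it (co)cartesian if it is so for $X(a,b)\to S(pa,pb)$. A $k$-cell is \textbf{\emph{$\eps$-cartesian}} if it is cocartesian and $\eps_k=+1$, or if it is cartesian and $\eps_k=-1$.

We say that $p$ is an \textbf{\emph{$\eps$-fibration}} if the following hold for every $k\geq1$.
\begin{enumerate}[(1)]
\item Every $k$-cell of $S$ has an $\eps$-cartesian lift with any prescribed lift of its source (if $\eps_k=+1$) or of its target (if $\eps_k=-1$).
\item The $\eps$-cartesian $k$-cells are stable under whiskering by cells of lower dimension.
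\end{enumerate}
A morphism of $\eps$-fibrations is a commutative square that preserves $\eps$-cartesian cells. This defines a subcategory $\Fib^{\eps}$ of the arrow $\infty$-category of $\Cat_{\omega}$. Pullback makes the base functor $\Fib^{\eps}\to\Cat_{\omega}$ a cartesian fibration, with fibers $\Fib^{\eps}(S)$.

For the alternating variance $\alpha=(+,-,+,\dots)$, these are the cocartesian fibrations of \cite{Nuiten} and \cite[\S\S 1.3, 1.7]{GH1}, which are called left cartesian fibrations in \cite{Loubaton}. Directly from the definition, $p$ is an $\eps$-fibration if and only if $p^{\rho}$ is an $\eps\rho$-fibration.
\end{dfn}

\begin{lem}\label{lem:dimension} Let $p\colon X\to S$ be an $\eps$-fibration over an $n$-category. Then $X$ is an $n$-category if and only if every fiber of $p$ is.
\begin{proof} Necessity is clear. For sufficiency we may take $n$ finite, and we use induction on $n$, for all $\eps$ at once. If $n=0$, then every cell of $X$ comes from a fiber, so every cell of positive dimension is invertible. If $n\geq1$, then $X(x,y)\to S(px,py)$ is an $(\eps_2,\eps_3,\dots)$-fibration over an $(n-1)$-category. An $\eps$-cartesian lift of $f\colon px\to py$ identifies its fiber over $f$ with a hom-category in a fiber of $p$. So $X(x,y)$ is an $(n-1)$-category.
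\end{proof}
\end{lem}

\begin{thm}[Loubaton {\cite[Th. 4.1.2.16, \S 4.1.4]{Loubaton}}; Gepner--Heine \cite{GH2}]\label{thm:straighten} There is an equivalence of $\infty$-categories
\[
\St^{\alpha}\colon\Fib^{\alpha}(S)\xrightarrow{\ \sim\ }\Fun(S,\CAT),
\]
natural in the $\omega$-category $S$, which is the identity of $\Cat_{\omega}$ for $S=D_0$.
\end{thm}

\noindent In finite dimensions this is due to Nuiten \cite[Th. A, Th. C]{Nuiten}.

\begin{nul}\label{nul:straighten} The other variances follow by conjugation, as in \cite[3.2.9]{AGH}. The functor $(-)^{\rho}$ preserves internal homs, so it defines an equivalence $\CAT^{\tau}\to\CAT$, where $\tau=(1,\rho_1,\rho_2,\dots)$. Given an $\eps$-fibration $p$, put $\rho=\eps\alpha$. Then $p^{\rho}$ is an $\alpha$-fibration and $\rho\tau=\he$. We define $\St^{\eps}(p)$ as the composite
\[
S^{\he}=(S^{\rho})^{\tau}\xrightarrow{\ \St^{\alpha}(p^{\rho})^{\tau}\ }\CAT^{\tau}\xrightarrow{\ (-)^{\rho}\ }\CAT,
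\]
and we say that it \textbf{\emph{classifies}} $p$. Since $\tau_1=1$, this gives an equivalence
\[
\St^{\eps}\colon\Fib^{\eps}\xrightarrow{\ \sim\ }\Diag
\]
that covers $S\mapsto S^{\he}$ and is the identity over $D_0$. In particular, the values of $\St^{\eps}(p)$ are the fibers of $p$, and the components of a straightened morphism are its restrictions to the fibers.
\end{nul}

\begin{nul}\label{nul:arrow} The \emph{arrow $\omega$-category} of $C$ is given by $\Ar(C)(\theta)=\Map(\theta\otimes D_1,C)$, where $\otimes$ is the Gray tensor product. The object $\theta\otimes D_1$ is the gaunt $\omega$-category $\nu(\lambda\theta\otimes\lambda D_1)$ \cite{Campion,Loubaton}. Functors from it to $\nu L$ correspond to morphisms of complexes $\lambda\theta\otimes\lambda D_1\to L$ \cite{Steiner}.
\end{nul}

\begin{thm}[Gepner--Heine {\cite[\S 1.5, Th. 1.7.3]{GH1}}]\label{thm:free} For any $\omega$-category $C$, the target functor $\Ar(C)\to C$ is the free $\alpha$-fibration on $\id_C$. That is, it is an $\alpha$-fibration, and for every $\alpha$-fibration $Y\to C$, restriction to the identity arrows is an equivalence from $\Map_{\Fib^{\alpha}(C)}(\Ar(C),Y)$ to the space of sections of $Y\to C$.
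\end{thm}

\noindent For $\infty$-categories see \cite{GHN}, and for $2$-categories see \cite{AHM}.

%----------------------------------------------------------------------%

\end{document}
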